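\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rg}{rg}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Exact Samples from a Noisy Sampler, Without Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

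\begin{document}
\maketitle

\begin{abstract}
Sublinear algorithms usually assume exact samples from a distribution $\calP$ on $N$ elements, while the available sampler may follow an unknown distribution $\calQ$ that is only within a factor $1\pm\gamma$ of $\calP$. Eden, Houen, Narayanan, Rosenbaum and T\v{e}tek showed that the resulting bias in sum estimation can be lowered to $\gamma^k$ with about $N^{1-1/k}$ samples, and that the exponent must tend to $1$. They asked whether the samples themselves can be corrected at sublinear cost.

We show that with samples alone the answer is no: after $o(N)$ samples, the bias is still $(1-o(1))\gamma$. Our main result is that the bias can be removed \emph{completely} once the elements are linked by any connected graph that can be explored by neighbor queries. If the graph has $m$ edges, we produce $t$ independent samples, distributed exactly as $\calP$, with $\sqrt{mt}\cdot m^{o(1)}$ expected queries. Nothing is assumed about mixing time, degrees, or $\calP$. We prove a lower bound of $\Omega(\min\{N,\sqrt{mt}\})$, even for reducing the bias by a constant factor. Thus one corrected sample costs $m^{1/2+o(1)}$ queries at every density, and estimating a $0$-$1$ sum to within $\eps N$ on connected bounded-degree graphs costs $N^{1/2+o(1)}/\eps$ queries for all $N^{-1/2}\le\eps\le\gamma/8$.
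\end{abstract}

\section{Introduction}

Here is a basic question. A population of $N$ elements can be sampled only through a device that returns each element with some unknown probability between $0.9/N$ and $1.1/N$. How much work does it take to obtain one uniformly random element? We show that linear work is needed if the device is our only access to the population. However, populations often come with links, such as friendships, overlay connections, or pointers between records. We show that any sparse connected system of links lowers the cost to about $\sqrt N$, no matter how severe its bottlenecks are.

In general, let $\calP$ be a target distribution on a set $V$ of $N\ge2$ elements, each with a value $x_v$. From $t$ independent samples $X_j\sim\calP$, the Hansen--Hurwitz estimator $\frac1t\sum_j x_{X_j}/\calP(X_j)$ estimates $\mu=\sum_v x_v$ without bias~\cite{HH}. Eden, Houen, Narayanan, Rosenbaum and T\v{e}tek~\cite{EHNRT} studied samples from an unknown $\calQ$ that is \emph{pointwise $\gamma$-close} to $\calP$, meaning $(1-\gamma)\calP\le\calQ\le(1+\gamma)\calP$. They found a hierarchy of costs.

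\begin{theorem}[Eden et al.~\cite{EHNRT}]\label{thm:prior}
For every positive integer $k$ there is $c_k>0$ with the following property. Fix $\gamma\le1/2$ and $\eps>0$, let $x_v\in\{0,1\}$, and let $\calQ$ be pointwise $\gamma$-close to uniform. To estimate $\mu$ within $\eps N$ with probability $2/3$, $O(N^{1-1/k})$ samples suffice if $\eps\ge\gamma^k$, and $\Omega(N^{1-1/(k+1)})$ samples are necessary if $\eps\le c_k\gamma^k$.
\end{theorem}

They asked when a noisy sampler can replace an exact one, and at what cost. Their concrete open problem was whether $o(N)$ samples can be turned into one sample of bias $o(\gamma)$. Such a \emph{sample corrector}, in the sense of~\cite{CGR}, would protect every algorithm that consumes samples. We study the question in the following model.

\begin{definition}\label{def:model}
Let $G=(V,E)$ be an unknown simple undirected graph with $m$ edges. Let $w$ be positive weights on $V$, and let $\calP=w/w(V)$. A \emph{query} draws a sample from $\calQ$, or asks for the degree or the $j$th neighbor of a vertex seen earlier. Seeing $v$ reveals $w(v)$ and $x_v$. A \emph{corrector} is an algorithm that outputs vertices it has seen.\footnote{This is forced when a sample must come with its value. An algorithm that guesses the value of an unseen element outputs, on some input, a pair $(v,x)$ with $x\ne x_v$. It then has no pointwise guarantee.} We say that $\calQ$ is \emph{$\beta$-close to $w$} if $w\le\calQ\le\beta w$.
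\end{definition}

The setting of~\cite{EHNRT} is the case $E=\emptyset$, $w=(1-\gamma)\calP$ and $\beta=\frac{1+\gamma}{1-\gamma}$. Our correctors need not know $w(V)$, so for uniform sampling a constant-factor estimate of $N$ is enough. They are given an integer $M\ge\max\{m,2\}$. We write $O^*(\cdot)$ to hide a factor $2^{O(\sqrt{\log M})}=M^{o(1)}$. We count only queries, and allow exact real arithmetic between them.

\subsection{Our Contributions}

We first settle the open problem of~\cite{EHNRT}. With samples alone, sublinear cost does not even buy a constant-factor improvement.

\begin{theorem}\label{thm:no-corrector}
Let $N$ be even and $E=\emptyset$. Suppose that for every $\calQ$ pointwise $\gamma$-close to uniform, a corrector draws at most $q$ samples in expectation, and its output is pointwise $\gamma'$-close to uniform. Then
\[
\gamma'\ \ge\ \gamma\left(1-\frac{1+\gamma}{1-\gamma}\cdot\frac{q}{N-1}\right).
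\]
The same holds if the output is only required to be within total variation distance $\gamma'/2$ of uniform.
\end{theorem}

Links change the picture, as a simple case suggests.

\begin{example}\label{ex:cycle}
Let $G$ be a cycle and $\calP$ uniform. Draw $X\sim\calQ$ and explore a uniformly random arc $S$ of $k$ vertices containing $X$. Each arc arises with probability $\calQ(S)/k$. If we keep $S$ with probability proportional to $1/\calQ(S)$, then a uniform element of the kept arc is uniform on $V$. Fresh samples land in $S$ about once in $N/k$ attempts, and a few such hits are enough to decide whether to keep it. The total cost is about $k+N/k$.
\end{example}

Our main theorem achieves almost the same bound on every connected graph and for every target distribution.

\begin{theorem}\label{thm:main}
Let $G$ be connected and let $\calQ$ be $\beta$-close to $w$. For every $t\ge1$, there is a corrector that outputs $t$ independent samples, each distributed exactly as $\calP$, using $O^*(\beta^2\sqrt{Mt})$ queries in expectation.
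\end{theorem}

Consequently, any algorithm that uses $t$ exact samples can be run with a noisy sampler, with no change in its output distribution, for $O^*(\beta^2\sqrt{Mt})$ extra queries. For constant $\beta$ and $M=O(m)$, this is optimal up to the subpolynomial factor whenever $mt\le N^2$. In particular, it is optimal for one sample at every density.

\begin{theorem}[Special case of Theorem~\ref{thm:lb}]\label{thm:lb-intro}
Let $N\ge8$ be a power of two, $N\le m\le N^2/8$, $t\le N/2$ and $0<\gamma\le1/2$. Consider connected graphs with $N$ vertices and $m$ edges, with samplers pointwise $\gamma$-close to uniform. Producing $t$ independent samples, each within total variation distance $\gamma/20$ of uniform, requires $\Omega(\min\{N,\sqrt{mt}\})$ expected queries.
\end{theorem}

So reducing the bias by a constant factor is almost as hard as eliminating it. For sum estimation on sparse connected graphs, the hierarchy of Theorem~\ref{thm:prior} collapses to its second level.

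\begin{corollary}\label{cor:sum}
Let $G$ be connected, and let $\calQ$ be pointwise $\gamma$-close to $\calP$ for a fixed $\gamma<1$, with $\calP(v)$ revealed when $v$ is seen. The unbiased Hansen--Hurwitz estimator with $t$ samples can be computed with $O^*(\sqrt{Mt})$ expected queries. In particular, if $\calP$ is uniform and $x_v\in\{0,1\}$, then $O^*(\sqrt M/\eps)$ expected queries estimate $\mu$ within $\eps N$ with probability $2/3$, for every $\eps\in(0,1)$.
\end{corollary}

Theorem~\ref{thm:lb-sum} gives a lower bound of $\Omega(\sqrt N/\eps)$ for graphs of maximum degree three, and shows that the exponent $1/2$ of $M$ cannot be improved at any density.

For a single sample, pointwise closeness is more than we need. The sampler may mix $\calP$ with an \emph{arbitrary} distribution on $V$, even one that carries most of the mass.

\begin{theorem}\label{thm:one-sided}
Let $G$ be connected and assume only that $\calQ\ge w$. There is a procedure that makes $O^*(\sqrt M)$ expected queries, returns each $v$ with probability exactly $w(v)/4$, and otherwise reports failure. Hence:
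\begin{enumerate}[(a)]
\item If $\calQ\ge\alpha\calP$, where $\alpha$ is known and $\calP(v)$ is revealed when $v$ is seen, an exact sample from $\calP$ costs $O^*(\sqrt M/\alpha)$ expected queries.
\item If $\calQ(v)\ge1/n$ for all $v$, where $n$ is known, the support size $N$ can be estimated within $\eps n$ with probability $2/3$ using $O^*(\sqrt M/\eps^2)$ expected queries.
\end{enumerate}
\end{theorem}

From samples alone, the problem in (b) has complexity $\Theta(n/\log n)$ for small constant $\eps$~\cite{VV,WY}. On a connected support of bounded degree, $n^{1/2+o(1)}$ queries therefore suffice. Finally, our method applies to any reversible Markov chain.

\begin{theorem}\label{thm:chains}
Suppose we can simulate an irreducible reversible chain with stationary distribution $\calP$, and we know an upper bound $H$ on its expected hitting times. If $\calQ$ is $\beta$-close to $w$, then $t$ independent exact samples from $\calP$ can be produced with $O(\beta^2(t+\sqrt{tH})\log^4N)$ samples and chain steps in expectation.
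\end{theorem}

\paragraph{Discussion and Related Work.}
Two earlier approaches apply in our model. The first ignores the graph and uses collisions among samples~\cite{EHNRT,EINRSW}. Its exponent tends to $1$ as the error tends to $0$, and by Theorem~\ref{thm:no-corrector} it cannot yield a sublinear corrector. This contrasts with recent work of Yan et al.~\cite{Yan}, who use collisions to \emph{sharpen} a distribution exactly at sublinear cost. Canonne, Gouleakis and Rubinfeld~\cite{CGR} improve nearly uniform distributions on a known group by adding samples. This produces unseen elements, whose values are unknown.

The second approach ignores the sampler and runs a random walk until it mixes. From a single seed, a nearly uniform vertex can be found by querying $\tilde O(t_{\rm mix}d_{\rm avg})$ vertices~\cite{CDKLS}, and this is optimal for a wide range of parameters~\cite{CH}. See also~\cite{BEOF} for many samples, and~\cite{KLS,BOP} for size estimation from collisions of walks. Bounds in terms of mixing time are not sublinear for a cycle, a planar grid, or two expanders joined by an edge. As far as we know, no previous method obtains arbitrarily small constant bias on all connected bounded-degree graphs with $N^{1-c}$ queries for an absolute constant $c>0$.

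We use several known ideas. Placing the starting point at a random position in a trajectory appears in Neal's windowed Monte Carlo method~\cite{Neal}. Reweighting by the total probability of all possible starting points is the balance heuristic of Veach and Guibas~\cite{VG}. Our acceptance step is a Bernoulli factory~\cite{NP} that adapts Huber's random walk with thinning~\cite{Huber}. Eden, Narayanan and T\v{e}tek~\cite{ENT} used such factories to sample edges exactly from an exact vertex sampler. Long jumps with power-law probabilities are familiar from small-world models~\cite{Kleinberg} and L\'evy flights on graphs~\cite{Estrada}. There the jumps are defined by distances in a known graph, whereas we must discover each jump and pay for the discovery.

\paragraph{Open problem: The subpolynomial factor.}
Is the factor $2^{O(\sqrt{\log M})}$ necessary? We also stress that our results concern queries. The algorithm retraces known edges many times, and we do not claim that its running time is sublinear.

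\subsection{Technical Overview}

\paragraph{Upper Bound.}
Example~\ref{ex:cycle} works because we know the probability of generating the arc $S$ from each of its vertices. Breadth-first search lacks this property, since the ball around $u$ may contain $v$ while a ball of the same size around $v$ misses $u$. A trajectory of a reversible chain has the property if the start is placed at a uniformly random time. The noise then changes the probability of a trajectory by a factor that is linear in $\calQ$. Fresh samples that hit the trajectory form a Poisson process whose rate is this factor, and a Bernoulli factory divides it out exactly.

The cost depends on how well the trajectory spreads out. On a cycle, $k$ steps of simple random walk cover only $\sqrt k$ vertices, which leads to $k+N/\sqrt k\gtrsim N^{2/3}$ queries. Remembering earlier answers fixes this on the cycle, but not in general. If half the vertices lie on paths of length $\sqrt k$ hanging from an expander, a walk that discovers $k$ edges goes deep into only about one of these paths. We need a chain whose effective resistances are all small.

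Our chain is short to describe. It picks a length $T$ with probability proportional to $1/T$, and a budget $B$ with $\Pr[B\ge j]=1/j$. It then takes $T$ steps of simple random walk, and cancels the move if the walk uses more than $B$ \emph{distinct} edges. This rule is symmetric under time reversal and costs $O(\log M)$ expected queries. We prove that all effective resistances of this chain are $M^{o(1)}$, on every connected graph. Given a potential function, we zoom in on an interval of its values that is not much harder to cross than any of its five equal parts. At that scale, most fast crossings stay, over their middle portion, in a set of small volume. They are therefore cheap enough for our chain to use at the required rate.

\paragraph{Lower Bound.}
The estimators of~\cite{EHNRT} cancel bias with negative coefficients, which a corrector cannot use. Make a random half of the elements heavy. After $o(N)$ samples, every element seen so far is still more likely to be heavy than light, by nearly the original margin. No rule for selecting among these elements can help. For connected graphs, we replace the elements by about $\sqrt{mt}$ short paths and hide them in random edges of a fixed graph, somewhat as in the decoration construction of~\cite{CH}. Paths reached by sampling are biased, and finding $t$ paths by exploration takes about $\sqrt{mt}$ queries.

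\section{Sample Correction}\label{sec:upper}

This section presents the algorithm and a general theorem about it, from which all our upper bounds follow. We write $\ip fg=\sum_v f(v)g(v)$, and $C$ denotes an absolute constant whose value may change.

Let $K$ be an irreducible Markov chain on $V$ that is reversible with respect to positive weights $d$. That is, $c(u,v)=d(u)K(u,v)$ is symmetric. Put
\[
\calE(\phi)=\frac12\sum_{u,v}c(u,v)(\phi(u)-\phi(v))^2 .
\]
We say that $K$ has \emph{resistance at most $\calR$} if $(\max\phi-\min\phi)^2\le\calR\,\calE(\phi)$ for all $\phi:V\to\mathbb R$. By the Dirichlet principle, this means that all effective resistances in the network $c$ are at most $\calR$. On a graph, $d$ will be the degree and $K$ will be Algorithm~\ref{alg:jump}. Given positive \emph{clock weights} $a$, the \emph{continuous chain} waits at $u$ for an exponential time of rate $d(u)/a(u)$ and then takes a step of $K$. It is reversible with stationary distribution $a/A$, where $A=a(V)$.

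We share samples between trials by means of \emph{tapes}. Generate a Poisson process of rate one on $[0,\infty)$, and attach an independent sample from $\calQ$ to each arrival. The arrivals that carry $v$ form the tape of $v$. The tapes are independent Poisson processes with rates $\calQ(v)$. Each tape has a head, which starts at $0$ and only moves forward. The sample attached to an arrival is actually drawn only when the foremost head reaches its time.

\begin{algorithm}[ht]
Let $L=16M^4$ and $H_L=\sum_{\ell=1}^L1/\ell$\;
Choose $T\in\{1,\dots,L\}$ with $\Pr[T=\ell]=1/(\ell H_L)$\;
Independently choose $B\in\{1,\dots,M\}$ with $\Pr[B\ge j]=1/j$\;
Run simple random walk from $u$ for $T$ steps, never repeating a query\;
As soon as the walk has used more than $B$ distinct edges, stop and \Return{$u$}\;
\Return{the endpoint of the walk}\;
\caption{$\mathit{Jump}(u)$}\label{alg:jump}
\end{algorithm}

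\begin{algorithm}[ht]
$h\leftarrow1$, and let $r_i=\frac{i}{2(i+1)}$ for $i\ge1$\;
\For{$i=1,2,\dots$}{
Until $h\in\{0,(i+1)^2\}$, increase $h$ by one at each input arrival, and decrease it by one at each arrival of a private Poisson process of rate $r_i$\;
\lIf{$h=0$}{accept}
With probability $1-(r_i/r_{i+1})^h$, reject\;
}
\caption{$\mathit{Reciprocal}$, which watches an input Poisson process}\label{alg:recip}
\end{algorithm}

\begin{algorithm}[ht]
Draw $X\sim\calQ$, separately from the tapes, and draw $U$ uniformly from $[0,\theta]$\;
Run two independent copies of the continuous chain from $X$, for times $U$ and $\theta-U$\;
Let $f(v)$ be the total time they spend at $v$, divided by $\theta a(v)$, and let $g=f/\ip wf$\;
Move the head of each tape $v$ at speed $g(v)$, feeding the arrivals read to $\mathit{Reciprocal}$ until it stops\;
If it accepts, \Return{a vertex $v$ chosen with probability $w(v)g(v)$}; otherwise fail\;
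\caption{$\mathit{Trial}(K,a,\theta)$}\label{alg:trial}
\end{algorithm}

\begin{theorem}\label{thm:trial}
Suppose $\calQ\ge w$ and $K$ has resistance at most $\calR$. Put $\Gamma=1/A+\calR/\theta$. Run $\mathit{Trial}(K,a,\theta)$ $t$ times in succession on the same tapes.
\begin{enumerate}[(a)]
\item The results are independent, and each equals $v$ with probability exactly $w(v)/4$.
\item If $t=1$, the expected number of samples is $O(A\Gamma\log N)$, and the expected number of steps of $K$ is at most $\theta\max_v d(v)/a(v)$.
\item If $a=w$ and $\calQ\le\beta w$, the expected number of samples is $O((t+\Gamma)\log^4N)$, and the expected number of steps of $K$ is at most $\beta t\theta\,d(V)$.
\end{enumerate}
\end{theorem}

The proof uses two lemmas, one about the acceptance step and one about the trajectory.

\begin{lemma}[Analysis of $\mathit{Reciprocal}$]\label{lem:recip}
If the input has rate $\nu\ge1$, then $\mathit{Reciprocal}$ accepts with probability exactly $1/(4\nu)$. Its duration $\tau$ satisfies $\E[(\nu\tau)^p]\le(Cp^2)^p$ for all integers $p\ge1$.
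\end{lemma}

\begin{proof}
Since $r_i/r_{i+1}=1-(i+1)^{-2}$, each execution of the last line is survived with probability at most $1/e$. So stage $i$ is reached with probability at most $e^{1-i}$. View the private process as a thinning of a process of rate $1/2\le\nu/2$. By Poisson tail bounds, at time $s/\nu$ the input arrivals outnumber the arrivals of that process by more than $s/4$, except with probability $O(e^{-\Omega(s)})$. If they do and the procedure is still running, its stage satisfies $(i+1)^2>s/4$. Hence $\Pr[\nu\tau>s]\le Ce^{-\Omega(\sqrt s)}$, which gives the moment bound.

Consider the quantity $(r_i/\nu)^h\in[0,1]$, set to $0$ upon rejection. Within a stage, $h$ rises with probability $\nu/(\nu+r_i)$ and falls otherwise, which preserves the expectation of this quantity. The last line preserves it too, since $(r_i/r_{i+1})^h(r_{i+1}/\nu)^h=(r_i/\nu)^h$. We thus have a bounded martingale that starts at $1/(4\nu)$ and ends at the indicator of acceptance.
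\end{proof}

Let $\E_*$ refer to a single stationary run $(Y_s)_{0\le s\le\theta}$ of the continuous chain, with $f(v)$ again the time spent at $v$ divided by $\theta a(v)$. Plain $\E$ refers to $\mathit{Trial}$.

\begin{lemma}[Analysis of the trajectory]\label{lem:traj}
For every nonnegative measurable function $F$, every vertex $v$ and every integer $p\ge1$,
\begin{align}
\E[F(f)]&=A\,\E_*\big[F(f)\ip{\calQ}{f}\big],\label{eq:reroot}\\
A\,\E_*[f(v)]=1,\qquad A\,\E_*[f(v)^p]&\le p!\,\Gamma^{p-1}.\label{eq:moments}
\end{align}
\end{lemma}

\begin{proof}
Let $U$ be uniform on $[0,\theta]$ and independent of $Y$. The event $Y_U=x$ has probability $a(x)/A$, and its conditional probability given $Y$ is $a(x)f(x)$. Given this event, $U$ is still uniform. By reversibility and the Markov property, the reversed past and the future of time $U$ are then independent runs from $x$. Therefore $\E[F(f)\mid X=x]=A\,\E_*[F(f)f(x)]$. Averaging over $x\sim\calQ$ proves~\eqref{eq:reroot}. The first part of~\eqref{eq:moments} follows from stationarity.

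For the second part, let $k_s$ be the transition probabilities of the continuous chain, and set
\[
h(u)=\frac1{a(v)}\int_0^\infty\Big(k_s(u,v)-\frac{a(v)}A\Big)\,ds .
\]
Then $\ip ah=0$, and the backward equation gives $\sum_{u'}c(u,u')(h(u)-h(u'))=[u=v]-a(u)/A$. Multiplying by $h(u)$ and summing over $u$ yields $\calE(h)=h(v)$. As $\min h\le0$, we get $h(v)^2\le\calR\,\calE(h)=\calR\,h(v)$, so $h(v)\le\calR$. The spectral decomposition shows that $k_s(v,v)\ge a(v)/A$ for all $s$. It follows that
\[
\int_0^\theta k_s(v,v)\,ds\le a(v)\big(\theta/A+h(v)\big)\le\theta a(v)\Gamma .
\]
Now expand the $p$th power of the time spent at $v$ and order the $p$ times, as in Kac's moment formula:
\[
\E_*\big[(\theta a(v)f(v))^p\big]
=p!\int_{0<s_1<\dots<s_p<\theta}\frac{a(v)}A\prod_{j<p}k_{s_{j+1}-s_j}(v,v)\,ds
\le p!\,\frac{\theta a(v)}A\,(\theta a(v)\Gamma)^{p-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trial}]
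(a) A trial stops reading at a stopping time of the arrivals it reads. By the strong Markov property, the unread parts of the tapes are again independent Poisson processes, independent of all earlier trials. So the trials, including their durations $\tau_j$ and speeds $g_j$, are independent and identically distributed. Given $f$, the input to $\mathit{Reciprocal}$ is a Poisson process of rate
\[
\nu=\ip{\calQ}{g}=\frac{\ip{\calQ}{f}}{\ip wf}\ge1 .
\]
By Lemmas~\ref{lem:recip} and~\ref{lem:traj}, a trial returns $v$ with probability
\[
\E\left[\frac{w(v)g(v)}{4\nu}\right]
=\frac{w(v)}4\,\E\left[\frac{f(v)}{\ip{\calQ}{f}}\right]
=\frac{w(v)}4\,A\,\E_*[f(v)]=\frac{w(v)}4 .
\]

We make two observations for the other parts. First, steps from $v$ occur at rate $d(v)/a(v)$, so a trial takes $\theta\sum_vd(v)\E[f(v)]$ steps in expectation. Second, the head of tape $v$ ends at $\Lambda(v)=\sum_{j\le t}\tau_jg_j(v)$. Put $\Lambda^*=\max_v\Lambda(v)$. The event $\Lambda^*\le s$ is determined by the tapes on $[0,s]$ and by randomness independent of the tapes. So $\Lambda^*$ is a stopping time for the underlying rate-one process, and the expected number of samples is $t+\E[\Lambda^*]$. Let $p=\lceil\ln N\rceil$. For nonnegative random variables $Z_v$ we have
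\begin{equation}\label{eq:max}
\E[\max_vZ_v]\le\Big(\sum_v\E[Z_v^p]\Big)^{1/p}\le e\max_v\E[Z_v^p]^{1/p}.
\end{equation}

(b) The bound on steps follows from $\ip af=1$. Using $\E[\tau\mid f]\le C/\nu$ and then~\eqref{eq:reroot},
\[
\E[\Lambda^*]\le C\,\E\left[\frac{\max_vf(v)}{\ip{\calQ}{f}}\right]=CA\,\E_*[\max_vf(v)].
\]
Since $1/A\le\Gamma$, \eqref{eq:moments} gives $\E_*[f(v)^p]\le(p\Gamma)^p$. The claim follows from~\eqref{eq:max} and $A\Gamma\ge1$.

(c) Here $\ip wf=1$, so $g=f$ and $\nu=\ip{\calQ}{f}\le\beta$. Lemma~\ref{lem:traj} gives $\E[f(v)]\le\beta$, which bounds the number of steps. For $1\le i\le p$, Lemma~\ref{lem:recip} gives $\E[\tau^i\mid f]\le(Ci^2)^i/\nu$. By Lemma~\ref{lem:traj},
\[
\E[(\tau g(v))^i]\le(Ci^2)^iA\,\E_*[f(v)^i]\le(Cp^3)^i\,\Gamma^{i-1}.
\]
Expand $\Lambda(v)^p$ and group the terms according to which of the $p$ trial indices coincide. There are at most $p^p$ partitions $\Pi$ of $\{1,\dots,p\}$, so by independence
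\[
\E[\Lambda(v)^p]\le\sum_\Pi\prod_{S\in\Pi}t\,(Cp^3)^{|S|}\Gamma^{|S|-1}\le\big(Cp^4\max\{t,\Gamma\}\big)^p .
\]
Applying~\eqref{eq:max} completes the proof.
\end{proof}

To use Theorem~\ref{thm:trial} on a graph, we need our main technical lemma. Its proof is in Section~\ref{sec:technical}.

\begin{lemma}[Analysis of $\mathit{Jump}$]\label{lem:jump}
On a connected graph with at most $M$ edges, $\mathit{Jump}$ makes $O(\log M)$ expected queries from every starting vertex. It defines an irreducible chain that is reversible with respect to the degrees and has resistance at most $2^{O(\sqrt{\log M})}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $t>M$, draw one sample and read the whole graph with $O(M)$ queries. Otherwise take $K=\mathit{Jump}$, $a=w$ and $\theta=1/\sqrt{Mt}$. Run batches of $t$ trials, with new tapes for each batch, and output the first $t$ vertices returned. By Theorem~\ref{thm:trial}(a), they are independent and distributed as $\calP$.

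A trial succeeds with probability $w(V)/4\ge1/(4\beta)$, so the expected number of batches is at most $1+4\beta$. We have $d(V)\le2M$, $N\le M+1$ and $\Gamma\le\beta+O^*(\sqrt{Mt})$. By Theorem~\ref{thm:trial}(c) and Lemma~\ref{lem:jump}, a batch costs $O^*(\beta\sqrt{Mt})$ expected queries. Wald's identity gives the result.
\end{proof}

Corollary~\ref{cor:sum} is immediate. For $0$-$1$ values the estimator has variance at most $N^2/(4t)$, so $t=\lceil\eps^{-2}\rceil$ suffices by Chebyshev's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:one-sided}]
Run one trial with $K=\mathit{Jump}$, $a=w+d/(2M)$ and $\theta=1/\sqrt M$. Then $A\le2$ and $d/a\le2M$. By Theorem~\ref{thm:trial}(b), in expectation the trial takes at most $2\sqrt M$ steps and $O((1+\calR\sqrt M)\log N)=O^*(\sqrt M)$ samples. For (a), take $w=\alpha\calP$ and repeat until success. For (b), take $w=1/n$. A trial then succeeds with probability exactly $N/(4n)$, and $O(\eps^{-2})$ trials estimate this within $\eps/4$.
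\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
Take $d=a=w$ and $\theta=\sqrt{H/t}$. The commute time between two states equals $d(V)$ times their effective resistance~\cite{CRRST,LP}, so we may take $\calR=2\beta H$. Run batches as in the proof of Theorem~\ref{thm:main} and apply Theorem~\ref{thm:trial}(c).
\end{proof}

Without a graph, we can run $\mathit{Trial}$ with $f$ replaced by the indicator of $X$. It returns each $v$ with probability $w(v)/4$ and uses at most $1+\sum_v\calQ(v)\cdot C/\calQ(v)=O(N)$ expected samples. Together with Theorem~\ref{thm:no-corrector}, this shows that for fixed $\gamma$, correction from samples alone has complexity $\Theta(N)$.

\section{Lower Bounds}\label{sec:lower}

Throughout this section, $\calP$ is uniform and $\calQ$ is pointwise $\gamma$-close to it. The algorithm may know $N$, $m$ and $\gamma$.

\begin{definition}
A corrector with outputs $O_1,\dots,O_t$ is \emph{$\delta$-accurate} if, on every input, its outputs can be coupled with independent uniform vertices $U_1,\dots,U_t$ so that the expected number of indices with $O_j\ne U_j$ is at most $\delta t$.
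\end{definition}

This holds if the outputs are independent and each is within total variation distance $\delta$ of uniform. It also holds if their joint law is within $\delta$ of uniform.

\begin{theorem}\label{thm:lb}
Let $N\ge8$ be a power of two, $N\le m\le N^2/8$, $1\le t\le N/2$ and $0<\gamma\le1/2$. Every $(\gamma/20)$-accurate corrector for connected graphs with $N$ vertices and $m$ edges makes $\Omega(\min\{N,\sqrt{mt}\})$ expected queries on some input.
\end{theorem}

\begin{theorem}\label{thm:lb-sum}
Consider algorithms that estimate a $0$-$1$ sum within $\eps N$ with probability $2/3$.
\begin{enumerate}[(a)]
\item If $N$ is even and $N^{-1/2}\le\eps\le\gamma/8$, then $\Omega(\sqrt N/\eps)$ expected queries are needed on connected graphs of maximum degree three.
\item Fix $k$, $\gamma\le1/2$ and $\eps\le c_k\gamma^k/2$, with $c_k$ from Theorem~\ref{thm:prior}. For $N$ and $m$ as in Theorem~\ref{thm:lb}, $\Omega(m^{k/(2k+2)})$ expected queries are needed on connected graphs with $N$ vertices and $m$ edges.
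\end{enumerate}
\end{theorem}

Both lower bounds for correctors rest on one lemma. Fix an even number $r$ of disjoint, equally large \emph{blocks} $B_1,\dots,B_r\subseteq V$. Choose a uniformly random set $S$ of $r/2$ blocks. Let $\xi(v)$ be $1$ on the blocks in $S$, $-1$ on the other blocks, and $0$ outside the blocks. Set $\calQ(v)=(1+\gamma\xi(v))/N$. The graph may be random, but it must be independent of $S$. A block is \emph{sampled} if at least one of the algorithm's samples lands in it.

\begin{lemma}\label{lem:posterior}
Let $\rho=\frac{1+\gamma}{1-\gamma}$. If an algorithm draws at most $q$ samples in expectation and outputs a vertex $O$, then
\[
\E[\xi(O)]\ge\gamma\Pr[O\text{ lies in a sampled block}]-\frac{\gamma\rho q}{r-1}.
\]
\end{lemma}

We first derive the theorems, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:no-corrector}]
Take the $N$ singletons as blocks. The output is always sampled, so for some $S$ we have $2\Pr[\xi(O)=1]-1\ge\gamma(1-\rho q/(N-1))$. Under either guarantee, the left side is at most $\gamma'$.
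\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Fix a connected \emph{core} graph with $N/2$ vertices and $m_0=m-N/2\ge m/2$ edges. Let $r$ be the least power of two that is at least $\min\{N/2,\sqrt{m_0t}\}$. Then
\[
\max\{2,t\}\le r\le N/2\le m_0,\qquad r^2\le4m_0t .
\]
Split the other $N/2$ vertices into $r$ blocks of equal size. Assign the blocks to distinct core edges uniformly at random, and subdivide each chosen edge by the vertices of its block. The two new edges at core vertices take the positions of the old edge in their adjacency lists. The resulting graph is connected and has $N$ vertices and $m$ edges. Choose $\calQ$ as above, and let $q$ bound the expected number of queries.

Call a block \emph{found} if the first of its vertices to be seen is returned by a neighbor query. Expose the assignment gradually. When a block is first sampled, expose its core edge. When a neighbor query is made along a core edge, expose the block assigned to that edge, if any. Each query exposes at most one core edge, and the unseen blocks remain uniformly assigned to the unexposed edges. So each of the first $\lfloor m_0/2\rfloor$ queries finds a block with probability at most $2r/m_0$. Further queries occur with probability at most $2q/m_0$, and find at most $r$ blocks. Therefore
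\begin{equation}\label{eq:found}
\E[\text{number of found blocks}]\le\frac{4rq}{m_0}\le\frac{16qt}r .
\end{equation}

Let $\delta=\gamma/20\le1/40$, and couple the outputs with $U_1,\dots,U_t$. Since $\E[\xi(U_j)]=0$, we have $\sum_j\E[\xi(O_j)]\le2\delta t$. By Lemma~\ref{lem:posterior} and $\rho\le3$, the expected number of outputs in sampled blocks is at most $t(1/10+6q/r)$.

The number of indices with $U_j$ in a found block is at most the number of found blocks plus the number of pairs $j<j'$ with $U_j,U_{j'}$ in a common block. The expected number of such pairs is $\binom t2/(4r)\le t/8$.

In expectation, $t/2$ of the $U_j$ lie in blocks. For each such $j$, either $O_j\ne U_j$, or the algorithm has seen $U_j$, in which case its block is sampled or found. Dividing by $t$,
\[
\frac12\le\frac1{40}+\Big(\frac1{10}+\frac{6q}r\Big)+\Big(\frac{16q}r+\frac18\Big).
\]
This gives $q\ge r/88$.
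\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-sum}]
(a) Let $\Delta=\lfloor\eps N\rfloor+1\le2\eps N\le N/4$. Take two cycles of lengths $N/2+\Delta$ and $N/2-\Delta$, and name their vertices by a uniformly random permutation. Each vertex lists its successor first and its predecessor second. Join the cycles by an edge with uniformly random endpoints, listed last. Let $\calQ$ choose a cycle by a fair coin and then a uniform vertex on it. Since $2\Delta/N\le\gamma/2$, this sampler is pointwise $\gamma$-close to uniform. In one scenario the long cycle has value $1$ and the short one has value $0$. In the other, the values are swapped. An estimate within $\eps N$ identifies the scenario.

Stop the algorithm after $q'$ queries, where $q'$ is $20$ times its expected cost, rounded up. We may assume $q'\le N/100$, since $\sqrt N/\eps\le N$. Run it on the graph without the joining edge. The run changes only if it sees an endpoint of that edge, which has probability at most $4q'/N$. So it identifies each scenario with probability at least $2/3-1/20-1/25>0.57$.

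Given a transcript and a scenario, all consistent namings are equally likely. Suppose $s$ vertices and $e$ edges are known on a cycle of length $n$, so that they form $s-e$ paths. A sample on this cycle equals each known vertex with probability $1/n$. A successor query with unknown answer returns the first vertex of each other known path with probability $1/(n-e-1)$, because the known paths and unseen vertices lie in uniformly random cyclic order. Predecessor queries are symmetric. In all remaining cases, these queries return a uniformly random unused name.

Thus the next answer has at most $q'$ special outcomes, each of probability $\Theta(1/N)$, and these probabilities differ between the scenarios by a factor $1+O(\eps)$. Conditioned on no special outcome in the chosen cycle, which has probability $\Omega(1)$, the answer has the same law in both scenarios. The $\chi^2$ divergence of the next answer, and hence its Kullback--Leibler divergence, is therefore $O(\eps^2q'/N)$. By the chain rule and Pinsker's inequality, $\eps^2q'^2/N=\Omega(1)$.

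(b) Use the graph from the proof of Theorem~\ref{thm:lb} with $t=1$, so $r=\Theta(\sqrt m)$. Take an instance of the problem in Theorem~\ref{thm:prior} on $r$ elements. Give block $B_i$ the value $x_i$, and give the core the value $0$. To simulate a sample, toss a fair coin and return either a uniform core vertex or a uniform vertex of $B_i$, where $i$ is drawn from the given sampler. Abort if a block is found, since its value is then unknown.

We may assume that the expected cost $q$ is at most $r/1000$. By~\eqref{eq:found}, whose proof does not depend on the probabilities of the blocks, we abort with probability below $0.02$. So we estimate $\sum_ix_i$ within $2\eps r$ with probability at least $0.64$. Truncation and the median of constantly many runs give success probability $2/3$ with $O(q)$ samples. Theorem~\ref{thm:prior} now yields $q=\Omega(r^{k/(k+1)})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:posterior}]
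Let $y_i$ be the number of samples in $B_i$. Put $z_i=\rho^{y_i}$, $Z=\sum_iz_i$ and $\bar z=(Z-1)/(r-1)\ge1$. Condition on the graph, the algorithm's coins and all its samples. The posterior probability of $S$ is proportional to $\prod_{B_i\in S}z_i$. So the posterior odds that $B_i\in S$ are
\[
z_i\cdot\frac{e_{r/2-1}}{e_{r/2}},
\]
where $e_j$ is the $j$th elementary symmetric polynomial in the other $r-1$ variables. By Newton's inequalities, the sequence $e_j/\binom{r-1}j$ is log-concave. Since $\binom{r-1}{r/2}=\binom{r-1}{r/2-1}$, we get $e_{r/2}/e_{r/2-1}\le e_1/(r-1)\le\bar z$. The posterior mean of $\xi$ on $B_i$ is therefore at least
\[
\tanh\big(\tfrac12\ln z_i-\tfrac12\ln\bar z\big)\ \ge\ \gamma\,[y_i\ge1]-\tfrac12\ln\bar z .
\]
Here we used that $\tanh$ is increasing and $1$-Lipschitz, and that $\tanh(\frac12\ln\rho)=\gamma$. Outside the blocks, $\xi=0\ge-\frac12\ln\bar z$.

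It remains to bound $\E[\ln\bar z]$, which is initially $0$. Given $S$ and the past, a new sample lands in any particular block with probability at most $(1+\gamma)/r$. So it increases $Z$ by at most $(\rho-1)(1+\gamma)Z/r=2\gamma\rho Z/r$ in expectation. As $Z\ge r$, it increases $\ln\bar z$ by at most
\[
\frac{2\gamma\rho Z}{r(Z-1)}\le\frac{2\gamma\rho}{r-1}
\]
in expectation. Summing over the samples drawn gives $\E[\ln\bar z]\le2\gamma\rho q/(r-1)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:jump}}\label{sec:technical}

This section proves Lemma~\ref{lem:jump}, the last ingredient of the upper bounds. An edge is queried at most once from each end, so $\mathit{Jump}$ makes $O(B)$ queries, and $\E[B]=\sum_{j\le M}1/j=O(\log M)$. A jump with $T=1$ is never cancelled, so the chain is irreducible. It remains to prove reversibility and the resistance bound.

For a walk $\omega=(\omega_0,\dots,\omega_\ell)$ in $G$, let $|\omega|=\ell$, let $\overleftarrow\omega$ be its reversal, and let $\rg(\omega)$ be its number of distinct edges. Let $p(\omega)=\prod_{i<\ell}1/d(\omega_i)$ be the probability that simple random walk from $\omega_0$ follows $\omega$. Its \emph{weight} is $\wt(\omega)=d(\omega_0)p(\omega)$, and the weight of a set of walks is the sum of their weights. Weight is invariant under reversal. Hence, for a concatenation of three walks, any of which may have length zero,
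\begin{equation}\label{eq:concat}
\wt(\omega^-\sigma\,\omega^+)=p(\overleftarrow{\omega^-})\,\wt(\sigma)\,p(\omega^+).
\end{equation}
A walk $\omega$ survives the budget with probability $1/\rg(\omega)$. So for $u\ne v$, the quantity $d(u)K(u,v)$ is the sum of $\wt(\omega)/(H_L|\omega|\rg(\omega))$ over walks from $u$ to $v$ of length at most $L$. This is symmetric in $u$ and $v$, which proves reversibility. Moreover,
\begin{equation}\label{eq:energy}
\calE(\phi)=\frac1{2H_L}\sum_{1\le|\omega|\le L}\frac{\wt(\omega)}{|\omega|\rg(\omega)}\big(\phi(\omega_{|\omega|})-\phi(\omega_0)\big)^2 .
\end{equation}

Fix $\phi$ with $\min\phi=0$ and $\max\phi=1$. We must show that $\calE(\phi)\ge2^{-O(\sqrt{\log M})}$. A \emph{crossing} of an interval $I=[b,b']\subseteq[0,1]$, where $b<b'$, is a walk that starts at a vertex with $\phi\le b$, ends at a vertex with $\phi\ge b'$, and has $b<\phi<b'$ at all other times. For real $T>0$, let $\lambda_T(I)$ be the weight of the crossings of $I$ of length at most $T$. We begin with two short lemmas.

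\begin{lemma}\label{lem:occur}
Let $\sigma$ be a walk of positive length, and let $n_\sigma(\omega)$ count its occurrences as a contiguous subwalk of $\omega$. For every interval $I$,
\[
\sum_{\omega\text{ crossing }I}\wt(\omega)\,n_\sigma(\omega)\le\wt(\sigma).
\]
In particular, $\sum_{\omega\text{ crossing }I}\wt(\omega)|\omega|\le2m$.
\end{lemma}

\begin{proof}
An occurrence is a decomposition $\omega=\omega^-\sigma\,\omega^+$. Both $\omega^+$ and $\overleftarrow{\omega^-}$ are walks from an endpoint of $\sigma$, stopped at the first time, possibly zero, at which $\phi$ lies outside the interior of $I$. The probabilities of such stopped walks from a given vertex sum to at most one. Now apply~\eqref{eq:concat}. For the last claim, sum over the $2m$ walks of length one, each of which has weight one.
\end{proof}

Set $D=\sqrt{\log_2L}$ and $\kappa=2^D$. The \emph{fifths} of an interval are its five consecutive closed parts of equal length.

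\begin{lemma}\label{lem:scale}
There are an interval $I\subseteq[0,1]$ of length at least $5^{-D}$ and an integer $1\le T\le L$ such that $\lambda:=\lambda_T(I)$ is positive, $\lambda_{2T}(I)\le2\lambda$, and
\begin{equation}\label{eq:scale}
\lambda_{T'}(J)\le\kappa\lambda\,T'/T\qquad\text{for every fifth $J$ of $I$ and every $T'>0$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi(I)=\max_{T>0}\lambda_T(I)/T$. Lemma~\ref{lem:occur} gives $\lambda_T(I)\le2m$. So the maximum is attained at a positive integer, and $\Psi(I)\le2m$.

The weight of all crossings of $[0,1]$ is the effective conductance in $G$ between $\phi^{-1}(0)$ and $\phi^{-1}(1)$~\cite[Chapter~9]{LP}. It is at least $1/m$, because a path of at most $m$ edges joins these sets. By Lemma~\ref{lem:occur}, the crossings longer than $4m^2$ have weight at most $1/(2m)$. Hence $\Psi([0,1])\ge1/(8m^3)$.

Start with $I=[0,1]$. While some fifth $J$ of $I$ has $\Psi(J)>\kappa\Psi(I)$, replace $I$ by $J$. In total, $\Psi$ can grow by a factor of at most $16m^4\le L=\kappa^D$, so there are at most $D$ replacements. Take the final $I$ and an integer $T$ that attains $\Psi(I)$. Then $T=\lambda/\Psi(I)\le2m\cdot8m^3\le L$. The choice of $T$ gives $\lambda_{2T}(I)\le2\lambda$, and the stopping rule gives~\eqref{eq:scale}.
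\end{proof}

\begin{proof}[Proof of the resistance bound in Lemma~\ref{lem:jump}]
Take $I$, $T$ and $\lambda$ from Lemma~\ref{lem:scale}. Let $b_0<\dots<b_5$ be the endpoints of the fifths of $I$, and let $\eta=b_1-b_0\ge5^{-D-1}$. If $\phi$ changes by at least $3\eta$ along some edge, then~\eqref{eq:energy} gives $\calE(\phi)\ge\eta^2/H_L$, and we are done. Assume there is no such edge.

Call $v$ a \emph{middle} vertex if $b_1<\phi(v)<b_4$. For such $v$, let $p^+(v)$ be the probability that simple random walk from $v$ leaves $\{b_0<\phi<b_5\}$ within $T$ steps, and first does so at a vertex with $\phi\ge b_5$. Define $p^-(v)$ in the same way with $\phi\le b_0$. A middle vertex is \emph{good} if both probabilities are at least $1/(8\kappa)$.

\emph{The good vertices have small total degree.} By~\eqref{eq:concat}, $d(v)p^-(v)p^+(v)$ is at most the weight of the crossings of $I$ of length at most $2T$, each counted once per visit to $v$. Summing over the good vertices,
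\begin{equation}\label{eq:volume}
\sum_{v\text{ good}}d(v)\le64\kappa^2\cdot2T\,\lambda_{2T}(I)\le256\kappa^2\lambda T .
\end{equation}

\emph{Most fast crossings avoid the other middle vertices.} Let $\mathcal C$ be the set of crossings of $I$ of length at most $T$. It has weight $\lambda$. Let $W$ be the set of middle vertices with $p^+<1/(8\kappa)$. A member of $\mathcal C$ that visits $W$ splits into three consecutive parts:
\begin{enumerate}[(i)]
\item a crossing of $[b_0,b_1]$ of length at most $T$;
\item a walk, possibly of length zero, stopped at its first visit to $W$;
\item a walk from a vertex $v\in W$ that is counted by $p^+(v)$.
\end{enumerate}
We use~\eqref{eq:concat} and sum over the parts in reverse order. Part (iii) contributes a factor at most $1/(8\kappa)$, part (ii) at most $1$, and part (i) at most $\lambda_T([b_0,b_1])\le\kappa\lambda$. So these crossings have weight at most $\lambda/8$. Apply the same argument to the reversed walks, using $[b_4,b_5]$. It shows that the members of $\mathcal C$ that visit a middle vertex with $p^-<1/(8\kappa)$ also have weight at most $\lambda/8$.

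\emph{Most fast crossings spend a long time on both sides.} Let $T_0=T/(8\kappa)$. By Lemma~\ref{lem:occur} and~\eqref{eq:scale}, the members of $\mathcal C$ that contain a crossing of $[b_1,b_2]$ of length at most $T_0$ have weight at most $\lambda_{T_0}([b_1,b_2])\le\lambda/8$. The same holds for $[b_3,b_4]$. Remove these two sets of crossings from $\mathcal C$, together with the two sets from the previous step. The remaining set $\mathcal C'$ has weight at least $\lambda/2$.

\emph{These crossings supply enough energy.} Let $\omega\in\mathcal C'$. Let $j$ be its first time with $\phi\ge b_4$, and let $i$ be its last time before $j$ with $\phi\le b_1$. Our assumption on edges gives $j\ge i+2$. The vertices at times strictly between $i$ and $j$ are middle vertices, and hence good. So every edge used between times $i$ and $j$ has a good endpoint. By~\eqref{eq:volume}, at most $256\kappa^2\lambda T$ distinct edges are used in this period.

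The subwalk from time $i$ to time $j$ begins with a crossing of $[b_1,b_2]$ and ends with a crossing of $[b_3,b_4]$, both longer than $T_0$. Thus it begins with more than $T_0$ consecutive times at which $\phi<b_2$, and ends with more than $T_0$ consecutive times at which $\phi>b_3$. Choosing one time of each kind shows that $\omega$ contains at least $T_0^2$ occurrences of walks from
\[
\mathcal B=\big\{\sigma:\ 1\le|\sigma|\le T,\quad \rg(\sigma)\le256\kappa^2\lambda T,\quad \phi(\sigma_{|\sigma|})-\phi(\sigma_0)\ge\eta\big\}.
\]
Summing Lemma~\ref{lem:occur} over $\sigma\in\mathcal B$ gives $\wt(\mathcal B)\ge T_0^2\wt(\mathcal C')\ge\lambda T^2/(128\kappa^2)$. Since $T\le L$, all walks in $\mathcal B$ appear in~\eqref{eq:energy}. Therefore
\[
\calE(\phi)\ge\frac1{2H_L}\cdot\frac{\lambda T^2}{128\kappa^2}\cdot\frac{\eta^2}{T\cdot256\kappa^2\lambda T}
=\frac{\eta^2}{2^{16}H_L\kappa^4}\ge2^{-O(\sqrt{\log M})}.\qedhere
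\]
\end{proof}

\end{document}
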